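\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\ep{\epsilon}
\def\w{{\mathcal W}}
\def\la{\langle}
\def\ra{\rangle}
\def\sub{\subseteq}
\def\Z{{\mathbb Z}}
\def\rx{R^\times}
\def\rsh{R_{sh}}
\def\rlg{R_{lg}}

\begin{document}

\title[Reflectable bases]{A short proof of the characterization of reflectable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azam, Yamane and Yousofzadeh characterized the reflectable sets and reflectable bases of tame irreducible affine reflection systems of reduced types other than $E_{6,7,8}$, working through the types one at a time. We give a short proof which covers all reduced types at once, in any rank and over any ground abelian group. It rests on a shortest expression of an element as a sum of roots and on one formula for a product of two reflections. It uses neither the structure theory of affine reflection systems nor coordinates. We also recover their by-product that a reflectable base of a locally finite root system is an integral base.
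\end{abstract}

\maketitle

\noindent{\small\it Mathematics Subject Classification. 17B22, 17B67, 20F55.}

\setcounter{section}{-1}
\section{\bf Introduction}

The simple roots of a reduced finite root system produce all the other roots by repeated reflections. Extended affine root systems \cite{AABGP} and affine reflection systems \cite{LN2,AYY} usually have no simple roots, but this property still makes sense for them. A set $\Pi$ of non-isotropic roots is {\it reflectable} if the group generated by its reflections carries it onto the set of all non-isotropic roots. The minimal such sets are the {\it reflectable bases}. They supply generators for the associated Weyl groups and Lie algebras; see \cite{APT}.

Azam, Yamane and Yousofzadeh \cite{AYY} characterized these sets for tame irreducible affine reflection systems of reduced types other than $E_{6,7,8}$. They first treat the locally finite root systems, type by type and in coordinates, and show that a reflectable set there contains an integral reflectable base. They then lift such a base to split off the radical, apply a structure theorem, and give a separate argument for each of five families of types. The simply laced types were studied further in \cite{ASTY}, and the characterization for reduced extended affine root systems is recorded from these two papers in \cite{APT}. We know of no other proof in the generality of \cite{AYY}. For finite root systems, Baumeister and Wegener \cite{BW} gave a short uniform proof that a set is reflectable exactly when it generates the root lattice and its coroots generate the coroot lattice. They write a root as a sum of as few roots as possible and estimate its norm.

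In this work we run the argument of \cite{BW} with an isotropic remainder. Applied to a root, it shows that $\Pi$ produces all roots modulo the radical. Applied to an isotropic element, it shows that the relevant part of the radical is generated by multiples of differences of parallel roots produced by $\Pi$. The reflections in two such roots compose to the required translation. These observations prove the whole characterization.

Several ingredients are not ours. The shortest sum argument is taken from \cite{BW}. The plan of working first modulo the radical and then with translations, and the congruences which give necessity, are in \cite{AYY}. The formula for a product of parallel reflections is standard; see for instance \cite[\S3]{DL}. Orbits of the full Weyl group have been studied before, see \cite{Hof}, and we claim no novelty for their description or for the inclusion of type $E$. Our contribution is the second use of the shortest sum argument, which replaces the splitting of the radical and the separate treatment of the types.

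Section 1 contains the definitions, the elementary facts on Cartan integers, and the lemma on shortest sums. Section 2 deals with locally finite root systems and integral bases. Nothing in it is needed afterwards.

Section 3 contains the characterization. We show that $\Pi$ is reflectable if and only if it generates the root group, its coroots generate the coroot group, and it meets every orbit of the Weyl group; see Theorem \ref{main}. The conditions of \cite{AYY} for the individual types are read off in Corollary \ref{types}. For example, a generating set in type $A_1$ is reflectable exactly when it represents every non-isotropic root modulo $2\la R\ra$. One point of wording needs care. In the statements of \cite{AYY} about bases, minimality has to be understood among {\it generating} sets. Remark \ref{minimal} shows that one implication is false otherwise.

\section{\bf Affine reflection systems}

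Throughout, $A$ is an abelian group, possibly with torsion, and $(\cdot,\cdot):A\times A\to\mathbb Q$ is a nonzero, symmetric, positive semidefinite bi-additive form. Its radical is $A^0=\{x\in A\mid (x,x)=0\}$, and $x\mapsto\bar x$ is the canonical map onto the torsion free group $\bar A=A/A^0$. For $\a\notin A^0$ we put $(x,\a^\vee)=2(x,\a)/(\a,\a)$. The subgroup generated by a set $X$ is $\la X\ra$.

\begin{DEF}
Let $R\sub A$ and $\rx=R\setminus A^0$. Following \cite{AYY}, $R$ is a {\it tame irreducible affine reflection system} if
\begin{itemize}
\item $R=-R$, $\la R\ra=A$ and $R\cap A^0\sub\rx-\rx$;
\item for $\a\in\rx$ and $\b\in R$ there are integers $d,u\ge0$ with $d-u=(\b,\a^\vee)$ and $(\b+\Z\a)\cap R=\{\b-d\a,\dots,\b+u\a\}$;
\item $\rx$ is not the union of two nonempty orthogonal subsets.
\end{itemize}
It is of {\it reduced type} if $\bar\a=\pm\bar\b$ whenever $\a,\b\in\rx$ have linearly dependent images in $\bar A$. It is a {\it locally finite root system} if $A^0=\{0\}$.
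\end{DEF}

We fix such an $R$ of reduced type, and from now on {\it root} means element of $\rx$. By the axioms, the roots generate $A$, the numbers $(\b,\a^\vee)$ are integers, and the reflections
$$w_\a:x\mapsto x-(x,\a^\vee)\a\qquad(\a\in\rx)$$
are isometries of $A$ which preserve $\rx$ and fix $A^0$ pointwise. For $\Pi\sub\rx$, let $\w_\Pi$ be the group generated by the $w_\a$ with $\a\in\Pi$, and let $\w=\w_{\rx}$. Since $w_{w\a}=ww_\a w^{-1}$, the group $\w_\Pi$ contains the reflection in every element of $\w_\Pi\Pi$. In particular $\w_\Pi\Pi=-\w_\Pi\Pi$.

\begin{DEF}
A set $\Pi\sub\rx$ is {\it reflectable} if $\w_\Pi\Pi=\rx$. It is a {\it reflectable base} if, in addition, none of its proper subsets is reflectable.
\end{DEF}

The next lemma is familiar for finite root systems \cite[\S\S9.4, 10.4]{Hum}.

\begin{lem}\label{basic}
Let $\a,\b$ be roots.

(i) If $(\a,\b)<0$, $\bar\a\ne-\bar\b$ and $(\a,\a)\le(\b,\b)$, then $(\a,\b^\vee)=-1$ and $-(\b,\a^\vee)=(\b,\b)/(\a,\a)\in\{1,2,3\}$.

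(ii) $(w\a,\b)<0$ for some $w\in\w$.

(iii) If $(\a,\a)=(\b,\b)$, then $w\a-\b\in A^0$ for some $w\in\w$.
\end{lem}

\begin{proof}
(i) As $\bar\a,\bar\b$ are independent, the Cauchy--Schwarz inequality shows that the negative integers $(\b,\a^\vee)$ and $(\a,\b^\vee)$ have product less than $4$. Their quotient is $(\b,\b)/(\a,\a)\geq1$.

(ii) Let $X$ be the set of roots orthogonal to $\w\a$. Given $\xi\in X$ and a root $\g\notin X$, pick $\eta\in\w\a$ with $(\eta,\g)\ne0$. Then $0=(w_\g\eta,\xi)=-(\eta,\g^\vee)(\g,\xi)$. So $X$ is orthogonal to its complement, which contains $\a$. Hence $X=\emptyset$, and (ii) follows because $\w\a=-\w\a$.

(iii) By (ii) we may assume $(\a,\b)<0$. If $\bar\a=-\bar\b$, take $w=w_\a$. Otherwise (i) gives $w_\a w_\b\a=\b$.
\end{proof}

By (i) and (ii), two different squared root lengths have ratio $2$ or $3$, so there are at most two lengths. Let $\rho\in\{1,2,3\}$ be the ratio of the largest squared length to the smallest. The roots of largest length form the {\it class} $\rlg$ of long roots, and the remaining ones, if any, form the class $\rsh$ of short roots. Thus all roots count as long when $\rho=1$. We write $\Pi_{sh}=\Pi\cap\rsh$ and $\Pi_{lg}=\Pi\cap\rlg$. The role of the coroots is played by
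$$\a^*=\rho\a\quad(\a\in\rsh),\qquad \a^*=\a\quad(\a\in\rlg),$$
and we put $\Pi^*=\{\a^*\mid\a\in\Pi\}$ and $A^*=\la(\rx)^*\ra$. For all roots $\a,\g$ we have
\begin{equation}\label{refl}
w_\g\a=\a-(\a,\g^\vee)\g,\qquad (w_\g\a)^*=\a^*-(\g,\a^\vee)\g^*.
\end{equation}
In particular, for $\a,\b$ as in Lemma \ref{basic}(i),
\begin{equation}\label{merge}
\a+\b=w_\b\a,\qquad \a^*+\b^*=(w_\a\b)^*.
\end{equation}
If $\rho>1$, every root belongs to such a pair with $\a$ short and $\b$ long, and then $\b=w_\b\a-\a$ and $\rho\a=w_\a\b-\b$. Hence $A=\la\rsh\ra$ if $\rho>1$, and in all cases $A^*=\la\rlg\ra\supseteq\rho A$.

We call a class {\it even} if $(\a,\b^\vee)$ is even for all $\a,\b$ in it. If $\rho=3$, neither class is even, since a pair as above has $(w_\b\a,\a^\vee)=(w_\a\b,\b^\vee)=-1$. For roots $\a$ and $\g$, let $m_\a(\g)$ be the least positive value of $(\a,\eta^\vee)$ as $\eta$ runs over the class of $\g$, and put
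$$H_\a=\la m_\a(\g)\g\mid\g\in\rx\ra .$$
Lemma \ref{basic} gives the following values.
\begin{equation}\label{table}
\begin{array}{l|cc|c|c}
\text{class of }\a& m_\a\text{ on }\rsh& m_\a\text{ on }\rlg& m_\a(\g)\g&H_\a\\ \hline
\text{short, not even}&1&1&\g&A\\
\text{short, even}&2&1&\g^*&A^*\\
\text{long, not even}&\rho&1&\g^*&A^*\\
\text{long, even}&2&2&2\g&2A
\end{array}
\end{equation}
Indeed, if $\eta$ is not in the class of $\a$, the nonzero values of $(\a,\eta^\vee)$ are $\pm1$ for $\a$ short and $\pm\rho$ for $\a$ long. Within the class of $\a$ the values lie in $\{0,\pm1,\pm2\}$; the value $2$ occurs, and by Lemma \ref{basic}(iii) the value $1$ occurs exactly when the class is not even. Finally, $\rho=2$ if there are two classes and one of them is even. We see that $m_\a$ and $H_\a$ depend only on the class of $\a$, and that $m_\a(\g)$ divides $(\a,\g^\vee)$. Therefore
\begin{equation}\label{cong}
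w\a-\a\in H_\a\qquad(\a\in\rx,\ w\in\w).
\end{equation}

\begin{DEF}
A set $\Pi\sub\rx$ is {\it full} if $\la\Pi\ra=A$ and $\la\Pi^*\ra=A^*$.
\end{DEF}

By \eqref{refl}, every reflectable set is full. The following lemma is the key to the converse direction.

\begin{lem}\label{key}
Let $\Pi\sub\rx$ and $\Phi=\w_\Pi\Pi$. Let $f$ be one of the maps $\g\mapsto\g$, $\g\mapsto\g^*$, $\g\mapsto2\g$, and let $D\sub A^0$ be the group generated by the elements $f(\g)-f(\g')$ with $\g,\g'\in\Phi$ and $\bar\g=\bar\g'$. Then each $x\in\la f(\Phi)\ra$ can be written as
$$x=f(\a_1)+\dots+f(\a_n)+\d\qquad(n\ge0,\ \a_i\in\Phi,\ \d\in D)$$
in such a way that $(x,x)\ge\sum_{i=1}^n\big(f(\a_i),f(\a_i)\big)$.
\end{lem}

\begin{proof}
Expressions of this shape exist because $\Phi=-\Phi$. Take one with $n$ least, and suppose that $(\a_i,\a_j)<0$ for some $i,j$. If $\bar\a_i=-\bar\a_j$, then $f(\a_i)+f(\a_j)=f(\a_i)-f(-\a_j)\in D$. Otherwise $f(\a_i)+f(\a_j)\in f(\Phi)$ by \eqref{merge}. Either way $n$ can be lowered. So all the $(\a_i,\a_j)$ are nonnegative, and the inequality follows.
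\end{proof}

\begin{cor}\label{two}
Let $\Pi$ be full and $\Phi=\w_\Pi\Pi$.

(i) Every root is congruent modulo $A^0$ to an element of $\Phi$.

(ii) For each root $\a$, the group $H_\a\cap A^0$ is generated by the elements $m_\a(\g)(\g-\g')$ with $\g,\g'\in\Phi$ and $\bar\g=\bar\g'$.
\end{cor}

\begin{proof}
(i) Apply Lemma \ref{key} to a root $x$, with $f(\g)=\g$ if $x$ is short and $f(\g)=\g^*$ if $x$ is long. Fullness gives $x\in\la f(\Phi)\ra$. Each $f(\g)$ is at least as long as $x$, with equality only if $\g$ is in the class of $x$, in which case $f(\g)=\g$. As $x\notin A^0$, this forces $n=1$ and $x=\a_1+\d$.

(ii) By \eqref{table}, $f(\g)=m_\a(\g)\g$ is one of the three maps in Lemma \ref{key}, and fullness gives $H_\a=\la f(\Phi)\ra$. For $x\in H_\a\cap A^0$ the inequality forces $n=0$. So $H_\a\cap A^0=D$.
\end{proof}

We close this section with the terminology needed for the comparison with \cite{AYY}. If $P\sub K\sub A$ and $H$ is a subgroup of $\la K\ra$, then $P$ is a {\it coset spanning set} for $K$ in $H$ if $\la K\ra=\la P\ra+H$. It is a {\it strong} one if $K\sub P+H$. The {\it type} of $R$ is the type of the locally finite root system $\bar R$. By the classification \cite{LN1}, it is $E_{6,7,8}$, $F_4$, $G_2$ or one of the classical types $A$, $B$, $C$, $D$, of finite or infinite rank. A classical system lies in a free abelian group $\bigoplus_{i\in I}\Z\ep_i$, and its roots have the form $\pm\ep_i$, $\pm2\ep_i$ or $\pm\ep_i\pm\ep_j$. The even classes are $\rx$ in type $A_1$, $\rsh$ in type $B$, and $\rlg$ in type $C$, where $B_2=C_2$. The classification is not used in the proof of Theorem \ref{main}.

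\section{\bf The characterization for locally finite root systems}

In this section $A^0=\{0\}$, so $A$ is torsion free. Corollary \ref{two}(i) gives at once the following result, due to \cite{BW} in finite rank.

\begin{pro}\label{finite}
A set of roots is reflectable if and only if it is full.\qed
\end{pro}

Put $p=\max(\rho,2)$ and consider the $\Z_p$-vector spaces $V_{sh}=A/A^*$ and $V_{lg}=A^*/pA$. The first is zero when $\rho=1$. The next proposition recovers the description in \cite[\S2]{AYY}.

\begin{pro}\label{integral}
Suppose that $R$ is not of type $E_{6,7,8}$. A set $\Pi\sub\rx$ is reflectable if and only if
\begin{itemize}
\item $\Pi_{sh}$ spans $V_{sh}$ and $\Pi_{lg}$ spans $V_{lg}$, and
\item in types $F_4$ and $G_2$, $(\a,\b)\ne0$ for some $\a\in\Pi_{sh}$ and $\b\in\Pi_{lg}$.
\end{itemize}
It is a reflectable base if and only if, moreover, $\Pi_{sh}$ and $\Pi_{lg}$ map bijectively onto bases of these spaces. Every reflectable set contains a reflectable base, and every reflectable base is a $\Z$-basis of $A$.
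\end{pro}

\begin{proof}
The first condition is necessary by fullness, and the second by irreducibility. Assume that both hold.

\smallskip\noindent\underline{\bf Classical types:} The group $(\bigoplus_i\Z\ep_i)/\la\Pi\ra$ is given by generators $\ep_i$ and relations of the forms $\ep_i=0$, $2\ep_i=0$ and $\ep_i=\pm\ep_j$. So it is a direct sum of copies of $\Z$ and $\Z_2$. Its subgroup $Q=A/\la\Pi\ra$ satisfies $Q=2Q$ by the spanning conditions, and hence $Q=0$. Then $\la\Pi^*\ra=\la\Pi_{lg}\ra+\rho A=A^*$, and Proposition \ref{finite} applies.

\smallskip\noindent\underline{\bf Types $G_2$, $F_4$:} Both spaces have dimension $1$ for $G_2$ and $2$ for $F_4$. Each is spanned by one $\w$-orbit of roots, so no root vanishes in the space belonging to its class. In $G_2$, the roots $\a,\b$ form a simple system up to signs. In $F_4$, extend them to bases $\{\a,\a'\}\sub\Pi_{sh}$ and $\{\b,\b'\}\sub\Pi_{lg}$. Two orthogonal short roots of $F_4$ add up to a long root, and two orthogonal long roots add up to twice a short root. By independence, therefore, $(\a',\a^\vee)=\pm1$ and $(\b',\b^\vee)=\pm1$. So our four roots produce an irreducible subsystem with $\rho=2$ and no even class. It is of type $F_4$, and thus contains all $48$ roots.

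\smallskip
A set satisfying the two conditions contains a subset which satisfies them and whose two parts are bases; in types $F_4$ and $G_2$, start from $\a$ and $\b$. These subsets are exactly the minimal sets satisfying the conditions. Such a subset generates $A$ and is a basis of $A/pA$. Since $A$ is torsion free, it is a $\Z$-basis of $A$.
\end{proof}

\begin{rem}
Balnojan and Hertling \cite{BH} proved that any set of roots generating a root lattice of finite rank contains a $\Z$-basis of it. With Proposition \ref{finite}, this extends the last sentence of Proposition \ref{integral} to types $E_{6,7,8}$.
\end{rem}

\section{\bf The characterization in general}

We return to an arbitrary tame irreducible affine reflection system $R$ of reduced type.

\begin{pro}\label{orbit}
If $\Pi$ is full, then for every root $\a$,
$$\w_\Pi\a=\w\a=\{\b\in\rx\mid(\b,\b)=(\a,\a),\ \b-\a\in H_\a\}.$$
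\end{pro}

\begin{proof}
Each set is contained in the next, by \eqref{cong}. Put $\Phi=\w_\Pi\Pi$. By Corollary \ref{two}(i), every reflection acts on $\bar A$ as some $w_\g$ with $\g\in\Phi$ does. Lemma \ref{basic}(iii) therefore gives:
\begin{equation}\label{trans}
\text{$\w_\Pi$ is transitive on each class modulo $A^0$.}
\end{equation}

Let $\d=m(\g-\g')$, with $m=m_\a(\g)$, be one of the generators of $H_\a\cap A^0$ in Corollary \ref{two}(ii). By \eqref{trans} and the definition of $m$, some $w\in\w_\Pi$ has $(\a,(w\g)^\vee)=m$. Since $w$ fixes $A^0$ pointwise, replacing $\g,\g'$ by $w\g,w\g'$ does not change $\d$. So we may assume that $(\a,\g^\vee)=(\a,\g'^\vee)=m$, and then
$$w_\g w_{\g'}\a=w_\g(\a-m\g')=\a-m\g-m(\g'-2\g)=\a+\d .$$
The root $\a+\d$ is in the class of $\a$, so this step can be repeated. As the set of generators is closed under negation, we obtain
$$\a+(H_\a\cap A^0)\sub\w_\Pi\a .$$

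Now let $\b$ be a root in the class of $\a$ with $\b-\a\in H_\a$. By \eqref{trans} there is $w\in\w_\Pi$ with $w\b-\a\in A^0$, and by \eqref{cong} this element also lies in $H_\a$. Hence $w\b$, and so $\b$, belongs to $\w_\Pi\a$.
\end{proof}

\begin{thm}\label{main}
For $\Pi\sub\rx$ the following are equivalent.

(i) $\Pi$ is reflectable.

(ii) $\Pi$ is full and meets every $\w$-orbit in $\rx$.

(iii) $\Pi$ is full, $\rsh\sub\Pi_{sh}+\la\rlg\ra$ if $\rsh$ is even, and $\rlg\sub\Pi_{lg}+2A$ if $\rlg$ is even.

\noindent Moreover, $\Pi$ is a reflectable base if and only if (iii) holds for $\Pi$ and fails for $\Pi\setminus\{\a\}$ for every $\a\in\Pi$.
\end{thm}

\begin{proof}
Reflectable sets are full, so we may assume that $\Pi$ is full. By Proposition \ref{orbit}, both (i) and (ii) say that every root $\b$ is congruent modulo $H_\b$ to an element of $\Pi$ in its own class. For an even class this is the condition in (iii), by \eqref{table}. For any other class it is automatic, since the class lies inside $H_\b$ by \eqref{table} and meets $\Pi$ by Corollary \ref{two}(i). The last assertion holds because a set of roots containing a reflectable set is reflectable.
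\end{proof}

Written out for the individual types, this is the characterization of \cite[\S3]{AYY}.

\begin{cor}\label{types}
A set $\Pi\sub\rx$ is reflectable if and only if $\la\Pi\ra=\la R\ra$ and the condition below for the type of $R$ holds.

\smallskip\noindent\underline{\bf Type $A_1$:} $\Pi$ is a strong coset spanning set for $\rx$ in $2\la R\ra$.

\smallskip\noindent\underline{\bf Types $A$, $D$, $E$ of rank $\ge2$:} There is no further condition.

\smallskip\noindent\underline{\bf Types $B$, $C$, $F_4$, $G_2$:} $\Pi_{sh}$ is a coset spanning set for $\rsh$ in $\la\rlg\ra$, and $\Pi_{lg}$ is a coset spanning set for $\rlg$ in $\rho\la\rsh\ra$. The first is strong in type $B$, the second is strong in type $C$, and both are strong in type $B_2=C_2$.

\smallskip\noindent The reflectable bases are the minimal sets among the generating sets of $\la R\ra$ which satisfy this condition.
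\end{cor}

\begin{proof}
Let $\la\Pi\ra=A$. If $\rho=1$, then $\Pi$ is full. If $\rho>1$, then $A=\la\rsh\ra$, so $\Pi_{sh}$ is a coset spanning set for $\rsh$ in $\la\rlg\ra$. Also $\la\Pi^*\ra=\la\Pi_{lg}\ra+\rho\la\rsh\ra$, so $\Pi$ is full exactly when $\Pi_{lg}$ is a coset spanning set for $\rlg$ in $\rho\la\rsh\ra$. The remaining requirements in Theorem \ref{main}(iii) are the strong spanning conditions for the even classes.
\end{proof}

\begin{rem}\label{minimal}
For type $A_1$ and the non-simply laced types, the arXiv version of \cite{AYY} describes the reflectable bases as the generating sets whose parts are {\it minimal} (strong) coset spanning sets. Suppose that minimality is read here without the requirement $\la\Pi\ra=\la R\ra$. Such a generating set is indeed a reflectable base, by Corollary \ref{types}, but the converse is false.

For an example, take the affine system $R=\{0,\pm\a\}+\Z\d$ of type $A_1$ in $A=\Z\a\oplus\Z\d$, with $A^0=\Z\d$, and let
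$$\Pi=\{\a,\ \a+3\d,\ \a+5\d\}.$$
This set generates $A$ and meets both of the cosets $\a+2A$ and $\a+\d+2A$, so it is reflectable. Its two-element subsets generate subgroups of index $3$, $5$ and $2$, so it is a reflectable base. Yet $\{\a,\a+3\d\}$ is already a strong coset spanning set for $\rx$ in $2A$. Minimality must therefore be taken among generating sets, as in Corollary \ref{types}. Since $\{\a,\a+\d\}$ is another reflectable base, the same caution applies to the statement in the arXiv version of \cite{APT} that all reflectable bases of a system of type $A_1$ have the same cardinality.
\end{rem}

\end{document}
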